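\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\bX}{\mathbf{X}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}

\title{A Short Proof of Sure Screening under\\ Conditional Strictly Convex Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goodness of fit nonparametric screening (Goffins) keeps a covariate when a spline
in that covariate fits the response noticeably better than a constant. Han (2019)
established its sure screening property for exponential family, exponential
classification and quantile losses, through a tail bound for the estimated spline
coefficients. We give an elementary proof in which these coefficients are never
estimated. One nonrandom spline bounds the statistic from below, and convexity
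reduces the rest to five sample means. A single argument covers all the losses
and tail conditions. It also gives a stronger result: with $d_n$ basis functions
and signal level $d_nn^{-2\kappa}$, an important covariate is missed with
probability at most $5\exp(-cd_nn^{1-2\kappa})$. The order of this exponent is
optimal for the procedure.
\end{abstract}

\section{Introduction}

In ultrahigh dimensional regression the number of covariates may be exponential
in a power of the sample size $n$, and most of them must be discarded before a
joint model is fitted. Fan \& Lv (2008) proposed to do this by examining one
covariate at a time. If $M_\star$ denotes the important covariates and
$\widehat M$ the retained ones, the basic requirement is the sure screening
property,
\begin{equation*}
P(M_\star\subset\widehat M)\rightarrow1 .
\end{equation*}
It was obtained for generalized linear models by Fan \& Song (2010), for additive
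models by Fan, Feng \& Song (2011) and for quantile regression by He, Wang \&
Hong (2013). Han (2019) brought these settings together under the notion of a
conditional strictly convex loss. His procedure, Goffins, ranks $X_j$ by the
decrease $G_{n,j}$ in empirical loss when the best constant is replaced by the
best spline in $X_j$. His main result, Theorem 3.3.1 in the arXiv numbering that
we use throughout, gives four exponential bounds for the probability of missing
an important covariate, according to the loss and its tails.

Our first aim is a short, self-contained proof of that theorem. The original
route passes through a deviation inequality for the fitted spline, an M-estimator
of growing dimension. But sure screening needs only a lower bound on $G_{n,j}$,
and any spline provides one, since the fitted spline does at least as well. We
write down a spline that lies pointwise between the best constant and the
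marginal regression function. The only estimated quantity that remains is the
constant, which is controlled by the slope of the empirical loss at three points.

Our second aim is to find the correct rate. The same argument yields
\begin{equation}\label{main}
P(M_\star\subset\widehat M_{\nu_n})\geq1-5s_n\exp(-c\,d_nn^{1-2\kappa}),
\end{equation}
where $s_n=|M_\star|$, $d_n$ is the dimension of the spline space, and the
threshold $\nu_n$ has the order $d_nn^{-2\kappa}$ of the minimum signal. This
implies all four bounds of Han (2019), with no upper restriction on $d_n$.

Section 2 describes the losses and the procedure. Section 3 states the results,
recovers Han's theorem and discusses earlier work. Section 4 treats optimality
and the uniformity of constants. The proofs are in the Appendix.

\section{Screening under Convex Loss}

\subsection{The Class of Loss Functions}

Let $Y$ be a response and $\bX=(X_1,\dots,X_{p_n})^T$ a covariate vector. Their
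law may change with $n$. All bounds in our conditions are uniform: a constant
never depends on $n$, on $j$ or on the value of $\bX$ (see Section 4.2).

Let $l(\omega,y)$ be finite and convex in $\omega\in\bbR$, and let $l'(\omega,y)$
be a subgradient in $\omega$. Only differences of losses matter, so we subtract
$l(0,Y)$ from the loss if this is needed for integrability. Write
\begin{equation*}
\phi(\omega)=E[l(\omega,Y)\mid\bX],
\end{equation*}
suppressing the dependence on $\bX$, and let $\theta(\bX)$ be the minimizer of
$\phi$. Following Han (2019), we assume throughout that $l$ is a
\emph{conditional strictly convex loss}: $\phi$ is twice continuously
differentiable and $\phi''>0$. Since $E[l'(\omega,Y)\mid\bX]$ is a subgradient of
$\phi$, it equals $\phi'(\omega)$. Han's theorem concerns three types of loss.

\medskip
\noindent\textbf{Type 1: Exponential families.} Given $\bX$, the response has
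density $\exp\{y\theta-b(\theta)+c(y)\}$ with $\theta=\theta(\bX)$ bounded, where
the cumulant function $b$ has a continuous positive second derivative on $\bbR$.
The loss is $l(\omega,y)=b(\omega)-\omega y-c(y)$.

\smallskip
\noindent\textbf{Type 2: Classification.} Here $Y\in\{-1,1\}$ and
$l(\omega,y)=e^{-y\omega}$.

\smallskip
\noindent\textbf{Type 3: Quantile regression.} Here
$l(\omega,y)=(y-\omega)\{\alpha-I(y<\omega)\}$ and
$l'(\omega,y)=I(y<\omega)-\alpha$. The conditional density $f_{Y|X}$ is
continuous and bounded away from zero on bounded sets.

\medskip
We use only two properties of these losses.
\begin{itemize}
\item[(L1)] For each $B>0$ there is $m>0$ such that $\phi''\geq m$ on $[-B,B]$.
\item[(L2)] For each $B>0$ there is $A>0$ such that $E[e^{W/A}\mid\bX]\leq2$,
where $W=\sup_{|\omega|\leq B}|l'(\omega,Y)|$.
\end{itemize}

\begin{proposition}\label{types}
A convex loss satisfies L2 if for each $\omega$ there are constants
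$\lambda,C>0$ with
\begin{equation}\label{H3}
E[\exp\{\pm\lambda l'(\omega,Y)\}\mid\bX]\leq C .
\end{equation}
Types 1--3 satisfy both L1 and L2.
\end{proposition}

Han (2019) assumes that the conditional mean of $l'(\omega,Y)$ is bounded, and
separates three cases: $l'(\omega,Y)$ is bounded (H1), is conditionally
subgaussian (H2), or has conditional exponential moments (H3). Each case gives
(\ref{H3}), so we need not distinguish them.

\subsection{The Goodness of Fit Statistic}

Each $X_j$ takes values in a fixed compact interval $J$. Let $S_n$ be a space of
polynomial splines on $J$ with fixed degree, dimension $d_n$ and knot spacing
$O(1/d_n)$. All we need about its normalized B-spline basis (de Boor 1978) is
that
\begin{equation}\label{basis}
\Psi_k\geq0,\qquad\sum_{k=1}^{d_n}\Psi_k=1,\qquad
\Psi_k=0\text{ off a closed interval }I_k\subset J,\qquad
\max_k|I_k|=O(1/d_n).
\end{equation}
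Let $\bbP_n$ denote the average over $n$ independent copies of $(\bX,Y)$. For a
given $j$ and a function $h$ on $J$, put $R(h)=E\,l(h(X_j),Y)$ and
$R_n(h)=\bbP_n\,l(h(X_j),Y)$. Let $\beta_0$ minimize $R$ over constants, and let
$f_j^M$ minimize $R$ over square integrable functions. The statistic and its
population version are
\begin{equation*}
G_{n,j}=\inf_{u\in\bbR}R_n(u)-\inf_{h\in S_n}R_n(h),\qquad
G_j^\star=R(\beta_0)-\inf_{h\in S_n}R(h),
\end{equation*}
and Goffins retains $\widehat M_{\nu_n}=\{j:G_{n,j}\geq\nu_n\}$. In Han (2019),
$\theta$ is additive and $M_\star$ indexes its nonzero components. Here $M_\star$
may be any set of $s_n$ indices that satisfies the conditions below.

\section{Sure Screening Properties}

\subsection{Preliminaries}

Put $\delta_n^2=d_nn^{-2\kappa}$, where $\kappa>0$. We keep three of Han's
conditions, with their original letters.
\begin{itemize}
\item[(A)] For $j\in M_\star$ we have $|f_j^M|\leq M$, and the $r$th derivative
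of $f_j^M$ is H\"older continuous with exponent $\eta\in(0,1]$ and constant $K$.
Here $r\geq0$ is an integer and $d=r+\eta>1/2$.
\item[(D)] $\operatorname{Var}f_j^M(X_j)\geq c_1\delta_n^2$ for $j\in M_\star$,
where $c_1>0$.
\item[(E)] $d_n^{-2}=O(n^{-2\kappa})$.
\end{itemize}
The boundedness of $f_j^M$ is a hypothesis of Han's Lemma 3.1.1, and hence of his
theorem. His Condition E also prescribes the implied constant, in terms of a
number $\xi\in(0,1)$; any constant will do for us. From now on $m$, $A$ and $W$
are those of L1 and L2 for $B=2M$.

The next lemma supplies the spline that takes the place of the fitted one.

\begin{lemma}\label{spline}
Assume L1, L2, A, D and E. For each $j\in M_\star$ we have $|\beta_0|\leq M$, and
there is a nonrandom $g_j\in S_n$ with $|g_j|\leq M$ and
$\|g_j-f_j^M\|_\infty=o(\delta_n)$ such that
\begin{equation}\label{gain}
\sigma_j^2:=E\{g_j(X_j)-\beta_0\}^2\geq(1-o(1))c_1\delta_n^2,\qquad
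\Gamma_j:=R(\beta_0)-R(g_j)\geq\frac m2\sigma_j^2 .
\end{equation}
The $o(\cdot)$ terms are uniform in $j$.
\end{lemma}

\subsection{Exponential Bound for the Goodness of Fit Statistic}

With high probability, the statistic is nearly as large as the population gain of
any bounded spline chosen in advance. The bound holds for every $n$ and does not
involve $d_n$.

\begin{theorem}\label{bound}
Assume L1, L2 and $|\beta_0|\leq M$. Let $g\in S_n$ be nonrandom with
$|g|\leq M$, and put $\sigma^2=E\{g(X_j)-\beta_0\}^2$. Then
\begin{equation*}
P\Big(G_{n,j}<R(\beta_0)-R(g)-\frac m8\sigma^2\Big)\leq5\exp(-c_2n\sigma^2),
\end{equation*}
where $c_2>0$ depends only on $m$, $A$ and $M$.
\end{theorem}

\subsection{Sure Screening}

Taking $g=g_j$ in Theorem \ref{bound} leads to the main result.

\begin{theorem}\label{sure}
Assume L1, L2, A, D and E. There is a constant $c>0$ such that (\ref{main}) holds
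in each of the following cases:
\begin{itemize}
\item[(i)] $\nu_n\leq(mc_1/4)\,d_nn^{-2\kappa}$;
\item[(ii)] $\nu_n\leq\frac12\min_{j\in M_\star}G_j^\star$, and $\phi''$ is
bounded above on $[-M,M]$.
\end{itemize}
\end{theorem}

By Proposition \ref{types}, this applies to Types 1--3. Sure screening therefore
holds whenever $\log(2s_n)=o(d_nn^{1-2\kappa})$, for Poisson and Gaussian
regression as well as for losses with bounded derivative.

\subsection{Comparison with Related Literature}

Write $N=n^{1-2\kappa}$ and $\nu_n=\nu d_nn^{-2\kappa}$. Under hypotheses that
include ours, Theorem 3.3.1 of Han (2019) states that
$P(M_\star\subset\widehat M_{\nu_n})\geq1-s_n\epsilon_n$ with $\epsilon_n$ as
follows, where each $c$ is some positive constant.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\hline\hline
Loss & Restriction & $\epsilon_n$\\
\hline
Types 1--2, H1 & $d_n=o(N)$ & $e^{-cN/d_n}+6e^{-cN}$\\
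Types 1--2, H2 & $d_n=o(N^{1/2})$ & $e^{-cN/d_n}+e^{-cN/d_n^2}+6e^{-cN}$\\
Types 1--2, H3 & $d_n=o(N^{1/3})$ & $e^{-cN/d_n}+2e^{-c(N/d_n^3)^{1/2}}+6e^{-cN}$\\
Type 3 & $d_n=o(N)$ & $e^{-cN/d_n}+12e^{-cN}$\\
\hline\hline
\end{tabular}
\end{center}
Our value $5e^{-cd_nN}$ is smaller than the last term in every row, so it remains
only to match the thresholds. For Types 1--2, Han allows $0<\nu\leq\zeta$ for some
$\zeta>0$, and Theorem \ref{sure}(i) gives $\zeta=mc_1/4$. For Type 3 he allows
$\nu\leq b^\star c_1\xi/4$, where $b^\star$ is some positive constant with
\begin{equation}\label{bstar}
\min_{j\in M_\star}G_j^\star\geq\tfrac12b^\star c_1\xi\,d_nn^{-2\kappa}.
\end{equation}
Since $G_j^\star\geq\Gamma_j$, Lemma \ref{spline} proves (\ref{bstar}) with
$b^\star=m$ for large $n$, and Theorem \ref{sure}(i) covers the resulting range of
$\nu$. This recovers the whole theorem. If the conditional density is also bounded
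above on bounded sets, Theorem \ref{sure}(ii) shows further that every $b^\star$
satisfying (\ref{bstar}) may be used.

Han derives his theorem from an approximation bound for the population spline fit
(his Lemma 3.1.1), the signal bound (\ref{bstar}) (his Lemma 3.1.2) and a
three-case tail bound for the fitted coefficient vector (his Theorem 3.2.1), and
then treats smooth and quantile losses separately. This account follows his main
article; we have not seen its supplement. A tail bound for spline coefficients is
likewise the key step in He, Wang \& Hong (2013). For parametric models,
likelihood ratio screening is analyzed by Fan \& Song (2010), and sequential
likelihood increments by Zheng, Hong \& Li (2020), with the help of empirical
process bounds. Our proof uses neither the population nor the empirical spline
fit, and so needs no empirical process theory, Gram matrix eigenvalues or spline
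approximation theorem. In particular, Han's Condition B on the design densities
and Condition F on the growth of $d_n$ are not needed. We do not reprove his
coefficient bound, or his separate Theorem 3.4.1 on the number of selected
variables.

The individual devices are classical. Bounding an optimized criterion by its value
at a fixed parameter is familiar from Wald (1949). Locating a scalar M-estimator by
the signs of a monotone score is used by Huber (1964), and Ferger (2023) derives
exponential bounds in this way. The spline $g_j$ is a variant of Schoenberg's
variation diminishing approximation (see de Boor 1978), with the function values
chosen as close to $\beta_0$ as possible. The moment generating function estimate
in the Appendix is the usual proof of Bernstein's inequality (Boucheron, Lugosi \&
Massart 2013, Chapter 2). Our contribution is to show that these devices suffice
for the theorem and give the sharp exponent.

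\section{Further Discussions}

The two examples in this section are not used in the proofs.

\subsection{Optimality}

Let $\kappa<1/2$, let Condition E hold with $\delta_n$ bounded, and fix $\nu>0$.
Take independent covariates uniform on $[-1,1]$, the loss $(y-\omega)^2/2$, and
$Y=\delta_nX_1+\varepsilon$ with independent standard normal noise. Our conditions
hold with $M_\star=\{1\}$ and $c_1=1/3$.

Given the covariates, the response vector is $\mu+z$, where
$\|\mu\|^2\leq n\delta_n^2$ and $z$ is standard normal in $\bbR^n$. Moreover
$2nG_{n,1}=\|\Pi(\mu+z)\|^2$ for an orthogonal projection $\Pi$ of rank at most
$d_n$. The set $D=\{y:\|\Pi y\|^2<2n\nu\delta_n^2\}$ is symmetric, so the standard
Gaussian shift argument and Markov's inequality give, conditionally,
\begin{equation*}
P(\mu+z\in D)=e^{-\|\mu\|^2/2}E[I(z\in D)\cosh(\mu^Tz)]
\geq e^{-n\delta_n^2/2}\Big(1-\frac{d_n}{2n\nu\delta_n^2}\Big).
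\end{equation*}
The last factor tends to one. For large $n$, Goffins thus misses $X_1$ with
probability at least $\frac12\exp(-d_nn^{1-2\kappa}/2)$, and the exponent in
(\ref{main}) can be improved only by a constant factor.

\subsection{Uniformity of the Constants}

For Types 1--2, the uniformity in L1 and L2 is automatic. For Type 3, Han asks
that $f_{Y|X}$ be positive on bounded domains, and we have read this as a lower
bound uniform in $n$ and $\bX$. Positivity alone would not support his statement.
In the example above, use the median loss and multiply the noise by
$\tau_n\rightarrow\infty$. Then $0<\phi''\leq1/\tau_n$, so
$G_1^\star\leq R(0)-R(f_1^M)\leq\delta_n^2/(2\tau_n)$, and no constant $b^\star>0$
satisfies (\ref{bstar}).

\appendix
\section*{Appendix: Proofs}

\begin{proof}[Proof of Proposition \ref{types}]
Since $l'$ is monotone, $W=\max|l'(\pm B,Y)|$. Hence (\ref{H3}) bounds
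$E[e^{\lambda W}\mid\bX]$ by a constant $C'$ for some $\lambda>0$. By Jensen's
inequality, $E[e^{\lambda W/k}\mid\bX]\leq(C')^{1/k}\leq2$ for large $k$, which is
L2.

For Types 2--3, (\ref{H3}) holds because $l'(\omega,Y)$ is bounded. For Type 1 it
holds because $l'(\omega,Y)=b'(\omega)-Y$ and
$E[e^{\pm Y}\mid\bX]=e^{b(\theta\pm1)-b(\theta)}$ is bounded. Finally,
$\phi''(\omega)$ equals $b''(\omega)$, $E[e^{-Y\omega}\mid\bX]\geq e^{-|\omega|}$
and $f_{Y|X}(\omega)$ for the three types, which gives L1.
\end{proof}

By L2 we may differentiate under the expectation. The minimizing properties of
$\beta_0$ and of the bounded function $f_j^M$ therefore give
\begin{equation}\label{foc}
E\phi'(\beta_0)=0,\qquad
E\big[\phi'(f_j^M(X_j))\,h(X_j)\big]=0\quad\text{for every bounded }h .
\end{equation}

\begin{proof}[Proof of Lemma \ref{spline}]
Write $f=f_j^M$. Since $E\phi'(\beta_0)=E\phi'(f)$, $\phi'$ is strictly increasing
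and $|f|\leq M$, we have $|\beta_0|\leq M$.

The function $f$ is H\"older continuous with exponent $\gamma=\min(d,1)>1/2$ and a
uniform constant. For $r=0$ this is Condition A. For $r\geq1$, let $T$ be the
Taylor polynomial of $f$ of degree $r$ at an endpoint of $J$. Condition A bounds
$f-T$ and $f'-T'$. Thus $T$ is bounded, so is $T'$ by equivalence of norms on
polynomials of degree at most $r$, and hence so is $f'$. By (\ref{basis}), each
interval $f(I_k)$ therefore has length at most $e_n=O(d_n^{-\gamma})$. Condition E
gives $d_n\rightarrow\infty$ and $d_n^{-1}=O(\delta_n^2)$, so $e_n=o(\delta_n)$.

Let $a_k$ be the point of $f(I_k)$ nearest to $\beta_0$, and define
\begin{equation*}
g=g_j=\sum_{k=1}^{d_n}a_k\Psi_k .
\end{equation*}
If $x\in I_k$, then $a_k$ lies between $\beta_0$ and $f(x)$, and within $e_n$ of
$f(x)$. By (\ref{basis}), $g(x)$ is a convex combination of such $a_k$, so it has
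the same two properties. Consequently $|g|\leq M$, $\|g-f\|_\infty\leq e_n$, and
by Condition D,
\begin{equation*}
\sigma_j\geq\{E(f-\beta_0)^2\}^{1/2}-e_n\geq\sqrt{c_1}\,\delta_n-o(\delta_n).
\end{equation*}
As $g$ is between $\beta_0$ and $f$ and $\phi'$ is increasing,
$\{\phi'(g)-\phi'(f)\}(\beta_0-g)\geq0$. Taylor's formula and L1 now give
\begin{equation*}
\phi(\beta_0)-\phi(g)\geq\phi'(g)(\beta_0-g)+\frac m2(\beta_0-g)^2
\geq\phi'(f)(\beta_0-g)+\frac m2(\beta_0-g)^2 .
\end{equation*}
Taking expectations and using (\ref{foc}) yields $\Gamma_j\geq m\sigma_j^2/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
We may assume $\sigma>0$. Put $\rho=\sigma/4\leq M/2$ and
$t=m\rho^2=m\sigma^2/16$, and consider the five variables
\begin{gather*}
Z_1=l(g(X_j),Y)-l(\beta_0,Y),\\
Z_2=-\rho\,l'(\beta_0+\rho,Y),\qquad Z_3=\rho\,l'(\beta_0-\rho,Y),\qquad
Z_4=-Z_5=\rho\,l'(\beta_0,Y).
\end{gather*}

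\emph{Step 1: five sample means suffice.} Suppose that $\bbP_nZ_k<EZ_k+t$ for
$k=1,\dots,5$. By (\ref{foc}) and L1, $EZ_2\leq-t$, $EZ_3\leq-t$ and
$EZ_4=EZ_5=0$. Hence
\begin{equation*}
\bbP_nl'(\beta_0-\rho,Y)<0<\bbP_nl'(\beta_0+\rho,Y),\qquad
\rho\,|\bbP_nl'(\beta_0,Y)|<t .
\end{equation*}
The convex function $u\mapsto R_n(u)$ thus has a minimizer $\widehat\beta_0$
within $\rho$ of $\beta_0$. Its supporting line at $\beta_0$ shows that
$R_n(\widehat\beta_0)\geq R_n(\beta_0)-t$. Since $g\in S_n$,
\begin{equation*}
G_{n,j}\geq R_n(\widehat\beta_0)-R_n(g)\geq-\bbP_nZ_1-t
\geq R(\beta_0)-R(g)-2t ,
\end{equation*}
and $2t=m\sigma^2/8$.

\emph{Step 2: each mean concentrates.} Each $Z=Z_k$ satisfies $|Z|\leq vW$, where
$v=|g(X_j)-\beta_0|$ or $v=\rho$. In both cases $v$ is a function of $\bX$ with
$v\leq2M$ and $Ev^2\leq\sigma^2$. Let $\lambda=\min\{1/(2AM),\,m/(32A^2)\}$. Then
$\lambda Av\leq1$, so
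\begin{equation*}
e^{\lambda Z}-1-\lambda Z\leq\sum_{q\geq2}(\lambda Av)^q\frac{(W/A)^q}{q!}
\leq(\lambda Av)^2(e^{W/A}-1).
\end{equation*}
Conditioning on $\bX$ and using L2, we get
\begin{equation*}
Ee^{\lambda Z}\leq1+\lambda EZ+\lambda^2A^2\sigma^2
\leq\exp(\lambda EZ+\lambda t/2).
\end{equation*}
By Markov's inequality, $P(\bbP_nZ\geq EZ+t)\leq e^{-n\lambda t/2}$. A union bound
over the five variables proves the theorem with $c_2=\lambda m/32$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sure}]
By (\ref{gain}), for large $n$ we have $\sigma_j^2\geq\frac23c_1\delta_n^2$ for all
$j\in M_\star$. Apply Theorem \ref{bound} to each $g_j$, and put $c=2c_1c_2/3$.
Outside an event of probability at most $5s_n\exp(-cn\delta_n^2)$, every
$j\in M_\star$ satisfies
\begin{equation*}
G_{n,j}\geq\Gamma_j-\frac m8\sigma_j^2\geq\frac34\Gamma_j
\geq\frac{3m}8\sigma_j^2\geq\frac{mc_1}4\delta_n^2 .
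\end{equation*}
As $n\delta_n^2=d_nn^{1-2\kappa}$, this proves (i) for large $n$.

In case (ii), Taylor's formula and (\ref{foc}) give
$R(g_j)-R(f_j^M)=O(\|g_j-f_j^M\|_\infty^2)=o(\delta_n^2)$. Hence
$G_j^\star\leq R(\beta_0)-R(f_j^M)=(1+o(1))\Gamma_j$ uniformly in $j\in M_\star$,
and $\frac34\Gamma_j\geq\frac12G_j^\star$ for large $n$.

Finally, decreasing $c$ makes (\ref{main}) trivial for the finitely many remaining
$n$.
\end{proof}

\end{document}
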